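\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\hat L}
\newcommand{\hR}{\hat R}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Fpwc}{\F_{\mathrm{pwc}}}
\newcommand{\Flin}{\F_{\mathrm{lin}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

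\title{When can a model class be falsified?\\ Optimal hardness bounds and the absence of a\\ universal phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lower confidence bound on the smallest risk in a model class can certify that the class contains no perfect model. M\"uller, Luo and Barber showed that a distribution-free bound of this kind, computed from $n$ observations at level $\alpha$, is positive with probability at most $\alpha+n^2/(2N)$ if the class interpolates $N$ observations. A positive bound is available if the class cannot interpolate $n$ observations, and they asked whether another complexity measure would close the gap between $n$ and $n^2$. We find the optimal form of their hardness theorem for all $\alpha$, $n$ and $N$. We then show that, if a single bound must serve all distributions, no complexity measure admits a better theorem, even in the constants. The answer changes for bounds that are valid everywhere but may be tuned to one distribution. Every class and distribution then have a capacity $K$ such that the power is at most $\alpha+O(n/K)$, and can approach one once $n\gg K$. Finally, we extend hardness to the whole range $n\log n\ll N\ll n^2$. There it holds after a vanishing perturbation of the distribution, of size $(1+o(1))(n/N)\log(n^2/N)$, and this size is sharp.
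\end{abstract}

\section{Introduction}\label{sec:intro}

When a fitted model predicts poorly, there are two possible explanations. The model class may contain a good model that we failed to find, or it may contain no good model at all. The first calls for more data or a better algorithm, and the second for a different class. To establish the second, we need a lower confidence bound on the \emph{model class risk}, the smallest risk of any model in the class. Ideally this bound should be valid whatever the distribution of the data.

Such a bound is a statement about all models at once, so it becomes harder to obtain as the class grows. \citet{MLB} made this precise through the number of observations that the class can fit exactly. If this number is below the sample size $n$, the training error yields a positive lower bound. If it is much larger than $n^2$, their main theorem shows that no valid bound is appreciably better than one that ignores the data. Between these scales they found examples of both behaviors, and they asked whether a different measure of complexity would lead directly from the first regime to the second.

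This paper determines how far their hardness theorem can be strengthened, and settles their question. The answer depends on a difference between the two regimes that is easy to overlook. The positive result provides one procedure that works at many distributions. The hardness result excludes all valid procedures, including those designed for the true distribution. We will see that the whole gap between $n$ and $n^2$ can be caused by this difference.

\paragraph{Outline.} Section~\ref{sec:background} fixes notation, recalls the known bounds and summarizes our results. Section~\ref{sec:optimal} gives two optimal hardness theorems, one for the worst case and one for each distribution. Section~\ref{sec:between} shows that the gap cannot be closed by any complexity measure, and describes what happens inside it. Section~\ref{sec:discussion} discusses related work and open questions. The longer proofs are in the Appendix.

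\section{Problem formulation and background}\label{sec:background}

\subsection{Setting and notation}

A model class $\F$ comes with a data space $\Z$ and a loss $\ell:\F\times\Z\to[0,\infty)$. For a distribution $P$ on $\Z$, write $R_P(f)=\E_P[\ell(f,Z)]$ and $R_P(\F)=\inf_{f\in\F}R_P(f)$. A finite data set $w$ has empirical distribution $Q_w$, and we put $\hR(\F,w)=R_{Q_w}(\F)$. Under $\P_P$, the variables $Z_1,Z_2,\dots$ are i.i.d.\ from $P$, and $\D_k=(Z_1,\dots,Z_k)$. We assume that $\Z$ is Polish, that each $\ell(f,\cdot)$ is Borel, and that $\inf_f\sum_{i\le k}p_i\ell(f,z_i)$ is a Borel function of the weights $p_i\ge0$ and the points $z_i$. We write $a\ll b$ for $a/b\to0$.

Fix $\alpha\in(0,1)$. A statistic $\hL=\hL(\D_n)\in[0,\infty]$, which may also use an independent seed $\xi\sim\mathrm{Unif}[0,1]$, is a \emph{valid lower bound} for $\F$ if
\[
\P_Q\{\hL>R_Q(\F)\}\le\alpha\quad\text{for every distribution $Q$ on $\Z$.}
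\]
Its \emph{power} at $P$ is $\P_P\{\hL>0\}$. Power $\alpha$ can be obtained from the seed alone, so we call a power of at most $\alpha+o(1)$ \emph{trivial}.

Two classes of \citet{MLB} will serve as examples, both with $\Z=\R^d\times\R$ and squared loss. The class $\Fpwc^{(N)}$ consists of the Borel functions taking at most $N$ values, and $\Flin^{(d)}$ consists of the linear functions on $\R^d$.

\subsection{Key questions: two regimes and the gap between them}

\citet{MLB} define the interpolation capacities
\begin{align*}
N(\F,P)&=\sup\big\{k:\P_P\{\hR(\F,\D_k)=0\}=1\big\},\\
N_+(\F,P)&=\sup\big\{k:\P_P\{\hR(\F,\D_k)=0\}>0\big\}.
\end{align*}
They observe that $\E_Q[\hR(\F,\D_n)]\le R_Q(\F)$, so that $\alpha\hR(\F,\D_n)$ is a valid lower bound. It has power one at every $P$ with $N_+(\F,P)<n$, which is the \emph{low-complexity regime}. Their main result (Theorem~4 there) states that every valid lower bound satisfies
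\begin{equation}\label{eq:MLB}
\P_P\{\hL(\D_n)>\hR(\F,\D_N)\}\le\alpha+\frac{n^2}{2N}\qquad\text{for all }N\ge n.
\end{equation}
Power is therefore trivial in the \emph{high-complexity regime} $N(\F,P)\gg n^2$. The remaining range is the \emph{in-between regime}.

Their question about a universal phase transition (Section~5.2 there) can be read in two ways. We may ask for a single bound that has high power at all low-complexity distributions, as $\alpha\hR(\F,\D_n)$ does. Or we may only ask that each such $P$ admit a \emph{tuned} bound, which is valid for all distributions but is chosen with $P$ in mind. We answer both versions.

\subsection{Overview of contributions}

\begin{enumerate}
\item[(i)] \textbf{The exact worst case.} The optimal right-hand side in \eqref{eq:MLB} is the smaller of $1$ and $\alpha\prod_{i<n}(1-i/N)^{-1}$ (Theorem~\ref{thm:exact}).
\item[(ii)] \textbf{A tight result at every distribution.} There is a capacity $K(\F,P)\ge\lfloor\sqrt{N(\F,P)}\rfloor$ such that every valid bound has power at most $\alpha+O(n/K)$, while a tuned bound has power near one when $n\gg K$ (Theorem~\ref{thm:instance}). For linear models with Gaussian features, this improves the known bound $\alpha+O(\sqrt{n/d})$ to $\alpha+O(n/d)$.
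\item[(iii)] \textbf{No phase transition for a single bound.} No function of $(\F,P)$ can provide the low-complexity guarantee together with a hardness bound better than (i) (Theorem~\ref{thm:nomeasure}).
\item[(iv)] \textbf{Hardness inside the gap.} For $n\log n\ll N\ll n^2$, every valid bound becomes trivial at some contamination of $P$ of size $(1+o(1))(n/N)\log(n^2/N)$. The leading constant is optimal (Theorem~\ref{thm:local}).
\end{enumerate}

\section{Optimal hardness results: the worst case and each distribution}\label{sec:optimal}

\subsection{The exact bound in terms of interpolation}

For $1\le n\le N$, define
\[
\pi_{n,N}=\prod_{i=0}^{n-1}\Big(1-\frac iN\Big),\qquad
\beta_{n,N}=\min\Big\{1,\frac{\alpha}{\pi_{n,N}}\Big\}.
\]
Here $\pi_{n,N}$ is the probability that $n$ uniform draws from $[N]=\{1,\dots,N\}$ are distinct. It satisfies $1-n^2/(2N)\le\pi_{n,N}\le e^{-n(n-1)/(2N)}$.

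\begin{theorem}\label{thm:exact}
Fix $\alpha\in(0,1)$ and $1\le n\le N$. For every $\F$, every $P$ and every valid lower bound,
\[
\P_P\{\hL(\D_n)>\hR(\F,\D_N)\}\le\beta_{n,N}.
\]
If $\F=\Fpwc^{(N)}$ and both marginals of $P$ are nonatomic, then the supremum of the left-hand side over valid lower bounds equals $\beta_{n,N}$.
\end{theorem}

\begin{proof}
Draw $I_1,\dots,I_n$ independently and uniformly from $[N]$. Given $\D_N$, the points $Z_{I_1},\dots,Z_{I_n}$ are i.i.d.\ from a distribution with model class risk $\hR(\F,\D_N)$. Hence the event $\{\hL(Z_{I_1},\dots,Z_{I_n})>\hR(\F,\D_N)\}$ has probability at most $\alpha$. By exchangeability, its intersection with the event that the indices are distinct has probability $\pi_{n,N}\,\P_P\{\hL(\D_n)>\hR(\F,\D_N)\}$. This gives the inequality. Sharpness is proved in Appendix~\ref{app:sharp}.
\end{proof}

Since $\beta_{n,N}\le\alpha+1-\pi_{n,N}$, the theorem implies \eqref{eq:MLB}. The excess over $\alpha$ is now proportional to $\alpha$. For example, at $N=n^2/2$ the bound \eqref{eq:MLB} is vacuous, while $\beta_{n,N}\to\min\{1,e\alpha\}$. The argument is a small modification of the original one. Its main interest is that the same quantity $\beta_{n,N}$ turns out to limit every complexity measure (Section~\ref{sec:nomeasure}).

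\subsection{Defining imitation capacity}

To enlarge the set of problems known to be hard, we must change the benchmark $\hR(\F,\D_N)$. The resampling argument works because a few draws from $\D_N$ look like draws from $P$. We now allow any data set with this property, however dependent its entries are. Let $\W$ be the disjoint union of the spaces $\Z^M$, $M\ge1$.

\begin{definition}
A random data set $W\in\W$ \emph{$m$-imitates} $P$ if $\dtv(\E[Q_W^m],P^m)\le1/2$, where $\E[Q_W^m]$ is the law of $m$ draws with replacement from $W$. Define
\[
\rho_m(\F,P)=\inf\big\{r\ge0:\ \hR(\F,W)\le r\text{ a.s., for some $W$ that $m$-imitates $P$}\big\}.
\]
The \emph{imitation capacity} is $K(\F,P)=\sup\{m\ge1:\rho_m(\F,P)=0\}$, with $\sup\emptyset=0$.
\end{definition}

The benchmark $\rho_m$ is nondecreasing in $m$. It compares with the earlier quantities as follows.

\begin{proposition}\label{prop:sandwich}
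If $\P_P\{\hR(\F,\D_{2m^2})\le r\}\ge3/4$, then $\rho_m(\F,P)\le r$. Moreover,
\[
\big\lfloor\sqrt{N(\F,P)}\big\rfloor\le K(\F,P)\le N_+(\F,P).
\]
\end{proposition}

\begin{proof}
Draws from $\D_M$ with distinct indices are i.i.d.\ from $P$, so
\begin{equation}\label{eq:resample}
\dtv\big(\E_P[Q_{\D_M}^m],P^m\big)\le\frac{m^2}{2M}.
\end{equation}
The first claim follows by taking $W$ to be $\D_{2m^2}$ conditioned on $\hR(\F,\D_{2m^2})\le r$. The lower bound on $K$ follows by taking $W=\D_{m^2}$.

Now let $m>N_+(\F,P)$, and choose $\eta>0$ with $\P_P\{\hR(\F,\D_m)>\eta\}>3/4$. By Markov's inequality, this event has probability at most $1/4$ under any $Q$ with $R_Q(\F)\le\eta/4$. Thus $\rho_m(\F,P)\ge\eta/4>0$.
\end{proof}

\subsection{A hardness result that is tight at every distribution}

The definition asks only for a crude resemblance to $P$. Used directly, it bounds the power by $\alpha+1/2$. The next theorem shows that this crude resemblance forces the excess power to vanish linearly at smaller sample sizes, and that imitation is the only obstacle to inference.

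\begin{theorem}\label{thm:instance}
There is a universal constant $C_0$ such that the following holds for all $\alpha\in(0,1)$, $m,n\ge1$, $\F$ and $P$.
\begin{enumerate}
\item[(a)] For every valid lower bound and every $t\in(0,1]$,
\[
\P_P\big\{\hL(\D_n)>(1+t)\rho_m(\F,P)\big\}\le\alpha+\frac{C_0\,n}{t\,m}.
\]
\item[(b)] If $0<r<\rho_m(\F,P)$ and $\lfloor n/m\rfloor\ge18\log(1/\alpha)$, then some valid lower bound, tuned to $P$, satisfies
\[
\P_P\{\hL(\D_n)\ge r\}\ge1-e^{-\lfloor n/m\rfloor/18}.
\]
\end{enumerate}
\end{theorem}

Averaging a test over independent blocks would give (a) with $\sqrt{n/m}$ in place of $n/m$. The linear rate uses a feature of the present problem: a bounded reweighting of a distribution with small risk still has small risk. As a result, a valid bound that nearly exhausts its error level at such a distribution has almost no first-order fluctuation there. Part (b) is a minimax duality argument of the Le Cam--Kraft type.

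\begin{corollary}\label{cor:instance}
Let $K=K(\F,P)$. Every valid lower bound satisfies
\[
\P_P\{\hL(\D_n)>0\}\le\alpha+C_0\,n/K.
\]
If $K<\infty$ and $J=\lfloor n/(K+1)\rfloor\ge18\log(1/\alpha)$, then a tuned valid lower bound has power at least $1-e^{-J/18}$ at $P$.
\end{corollary}

\begin{proof}
Apply (a) with $t=1$ and $m\le K$, and (b) with $m=K+1$.
\end{proof}

For tuned bounds there is therefore no in-between regime. The transition occurs at $n\asymp K(\F,P)+1$, for every class, loss and distribution.

\subsection{Examples}\label{sec:examples}

\paragraph{Linear models.} Let $P$ have a density and a centered Gaussian feature distribution. \citet[Corollary~9]{MLB} show that, for $d\ge m+2$, the total variation distance from $P^m$ to the set of mixtures of products $Q^m$, over noise-free linear distributions $Q$, is at most $\frac12\sqrt{m/(d-m-1)}$. For $d\ge4$ and $m=\lfloor d/3\rfloor$ this is below $1/2$, so a large sample from a random such $Q$ will $m$-imitate $P$. Hence $\lfloor d/3\rfloor\le K(\Flin^{(d)},P)\le d$, and every valid bound satisfies
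\begin{equation}\label{eq:linear}
\P_P\{\hL(\D_n)>0\}\le\alpha+\frac{C_0\,n}{\lfloor d/3\rfloor}.
\end{equation}
Their bound for this problem is $\alpha+\frac12\sqrt{n/(d-n-1)}$.

\paragraph{Piecewise constant models.} If both marginals of $P$ are nonatomic, then $K(\Fpwc^{(N)},P)\asymp\sqrt N$. The lower bound is Proposition~\ref{prop:sandwich}. For the upper bound, take $\alpha=1/2$ and $n\asymp\sqrt N$ with $\beta_{n,N}=1$, and compare Theorem~\ref{thm:exact} with Corollary~\ref{cor:instance}. Both ends of the range in Proposition~\ref{prop:sandwich} thus occur.

\paragraph{A single model.} Let $\F=\{f\}$, with zero/one loss and small risk $R_P(f)=p>0$. A large sample from $P$ conditioned on zero loss shows that $K\ge m$ whenever $mp<1/2$. For $a<\alpha$, consider the bound that equals $(\alpha-a)/n$ if $f$ makes an error or $\xi\le a$, and zero otherwise. It is valid by a union bound, and its power is $1-(1-a)(1-p)^n$. Letting $a\uparrow\alpha$ shows that the rate $n/K$ in Corollary~\ref{cor:instance} cannot be improved.

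\section{The in-between regime}\label{sec:between}

\subsection{No complexity measure closes the gap}\label{sec:nomeasure}

An analyst does not know $P$, and must use the same bound whatever $P$ is. Consider an arbitrary complexity measure, that is, any assignment $(\F,P)\mapsto\Cx(\F,P)\in[0,\infty]$. We fix its scale by requiring the low-complexity guarantee, with some power $\beta\in(\alpha,1]$:
\begin{itemize}
\item[(L)] For every $\F$ and $k\ge1$, there is a valid lower bound based on $k$ observations whose power is at least $\beta$ at every $P$ with $\Cx(\F,P)<k$.
\end{itemize}
The measure $N_+$ satisfies (L) with $\beta=1$. A universal phase transition would mean that, in addition, every valid bound has trivial power when $\Cx(\F,P)\gg n$.

\begin{theorem}\label{thm:nomeasure}
Suppose $\Cx$ satisfies \textup{(L)}. Then for all $1\le n\le N$,
\[
\sup\big\{\P_P\{\hL(\D_n)>0\}:\ \Cx(\F,P)\ge N,\ \hL\text{ valid for }\F\big\}\ \ge\ \beta_{n,N}.
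\]
If \textup{(L)} is assumed only for linear regression, the same inequality holds with the supremum taken over $\F=\Flin^{(N)}$ and $\Cx(\F,P)\ge\lfloor cN\rfloor$, where $c>0$ depends only on $\beta-\alpha$.
\end{theorem}

For $n\ge2$, we have $\beta_{n,N}=\alpha+o(1)$ only when $N\gg n^2$. Every complexity measure therefore has an in-between regime reaching from $n$ to $n^2$. More precisely, none admits a hardness bound better than the one that Theorem~\ref{thm:exact} gives for interpolation capacity.

The proof applies resampling to the alternative as well as to the null. Start from a distribution $P_0$ at which falsification needs about $N$ observations, and let $P$ be uniform on a very large sample from $P_0$. A bound that does not know this sample cannot tell $P$ from $P_0$. A bound that does know it can use the fact that each model fits at most $N$ of its points, and needs only about $\sqrt N$ observations.

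\subsection{Hardness under vanishing perturbations}

Although some bounds have high power inside the gap, they can do so only on a small neighborhood of $P$. To measure its size, let
\[
\B_\eps(P)=\{(1-\eps)P+\eps H: H\text{ a distribution on }\Z\},\qquad
\eps^*_{n,N}=\frac nN\log\frac{n^2}{N}.
\]
Every $P'\in\B_\eps(P)$ satisfies $R_{P'}(\F)\ge(1-\eps)R_P(\F)$. So the class is essentially as wrong for $P'$ as it is for $P$.

\begin{theorem}\label{thm:local}
Fix $\alpha,\gamma\in(0,1)$, and let $n,N\to\infty$ with $n\log n\ll N\ll n^2$, so that $\eps^*_{n,N}\to0$.
\begin{enumerate}
\item[(a)] Let $\eps=(1+\gamma)\eps^*_{n,N}$. For every $\F$, every $P$ and every valid lower bound,
\[
\inf_{P'\in\B_\eps(P)}\P_{P'}\{\hL(\D_n)>0\}\le\alpha+\P_P\{\hR(\F,\D_N)>0\}+o(1).
\]
If the loss takes values in $[0,B]$, with $B>0$, then also, for every $r>0$,
\[
\inf_{P'\in\B_\eps(P)}\P_{P'}\Big\{\hL(\D_n)>r+\sqrt{Br\eps/n}\Big\}\le\alpha+\P_P\{\hR(\F,\D_N)>r\}+o(1).
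\]
\item[(b)] Let $\eps=(1-\gamma)\eps^*_{n,N}$. There is a single valid lower bound for $\Fpwc^{(N)}$ such that, for every $P$ with nonatomic marginals,
\[
\inf_{P'\in\B_\eps(P)}\P_{P'}\{\hL(\D_n)>0\}\ge1-o(1),
\]
although $\hR(\Fpwc^{(N)},\D_N)=0$ almost surely under $P$.
\end{enumerate}
The $o(1)$ terms do not depend on $\F$, $P$, $\hL$, $B$ or $r$.
\end{theorem}

For example, suppose that the class interpolates $N=n^{1+a}$ points, with $0<a<1$. Then \eqref{eq:MLB} is vacuous. Theorem~\ref{thm:local} shows that a contamination of size $(1-a+o(1))\,n^{-a}\log n$ makes any given valid bound trivial, and that no smaller constant works for all classes. The two parts come from a pair of extremal measures and an extremal function, which are linked by an explicit quadrature formula (Lemma~\ref{lem:quad}).

It follows that the phenomenon in Theorem~\ref{thm:nomeasure} is not confined to special classes.

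\begin{corollary}\label{cor:every}
Fix $\alpha$, and consider any sequence of pairs $(\F,P)$ with $N(\F,P)=N_+(\F,P)=N\to\infty$. Let $n\ll N/\log N$. For every valid lower bound based on $n$ observations, there is a distribution $P'$ at which its power is at most $\alpha+o(1)$, while a tuned valid lower bound based on $O(\sqrt N)$ observations has power $1-o(1)$ at $P'$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

The gap between $n$ and $n^2$ has two causes. Interpolation capacity does not determine the difficulty of falsification at a given distribution, and this can be repaired by passing to imitation capacity. In addition, no single procedure attains the optimal sample size at all distributions. This second cause cannot be removed by any choice of complexity measure, and it can account for the full gap.

\subsection{Related literature}

\paragraph{Resampling arguments.} The framework, the two running examples and the argument refined in Theorem~\ref{thm:exact} are due to \citet{MLB}. So is the idea of detecting a lack of ties for piecewise constant models. The comparison of sampling with and without replacement is classical \citep{DF}, and \citet{ABB} describe its use in distribution-free inference. For $N=n$, the multiplicative factor $1/\pi_{n,N}$ appears in the comparison of exchangeable and i.i.d.\ laws by \citet{Vovk}.

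\paragraph{Quadratic gaps in certification.} \citet{GKK} characterize testable learning by Rademacher complexity up to a quadratic gap. \citet{BDF} do the same for identity testing against a class of distinguishers. The closest relative of Theorem~\ref{thm:nomeasure} is the work of \citet{DP}. They show that a learner competing with certifiable distribution-specific guarantees can need nearly quadratically more data, and their construction also uses a uniformity test on a known set. Our result concerns confidence bounds on the model class risk, and identifies the exact power that no complexity measure can exclude.

\paragraph{Duality for tests.} The link between tests and total variation distance to mixtures goes back to Le Cam and \citet{Kraft}; see \citet{LRR} for undominated families. \citet{MLB} use the hardness direction for linear models, and our definition of $\rho_m$ follows this tradition. Extending a duality from compact sets by Choquet's theorem is also a known technique \citep{Kellerer,ADS}. The main new ingredient in Theorem~\ref{thm:instance} is the linear rate in part (a).

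\paragraph{Support size and tolerant testing.} The proof of Theorem~\ref{thm:local} follows the method of matched Poisson mixtures and linear estimators developed for support size problems by \citet{VV} and \citet{WY}. Complex analysis is used for related purposes by \citet{PSW}. \citet{BFH} transfer support size lower bounds to distribution-free testing of Boolean classes. For many classes they obtain worst-case bounds of the order of the VC dimension over its logarithm. \citet{Wang} determines the order of the sample complexity of support size testing. For identity testing on $N$ points with tolerance $\eps$, \citet{CJKL} obtain the order $\sqrt N+\eps N/\log N$, up to a logarithmic factor. Theorem~\ref{thm:local} exhibits a similar tradeoff for arbitrary classes and losses, around any given distribution, and with the sharp constant as the perturbation vanishes.

\subsection{Extensions and open questions}

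Imitation capacity is defined variationally, and evaluating it requires an argument specific to the class. It would be useful to have geometric formulas for it, for instance for convex classes. We have not optimized $C_0$. The sharp constant in Theorem~\ref{thm:local} is proved only for $n\log n\ll N\ll n^2$, and its statement at positive risk levels uses a bounded loss. In particular, we do not know the exact worst-case power when $N\asymp n^2$ and $\eps\asymp1/n$, where Theorems~\ref{thm:exact} and~\ref{thm:local} meet.

\begin{thebibliography}{99}\small

\bibitem[Abramowitz and Stegun(1964)]{AS}
M.~Abramowitz and I.~A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem[Ambrosio et~al.(2015)]{ADS}
L.~Ambrosio, S.~Di~Marino and G.~Savar\'e. On the duality between $p$-modulus and probability measures. \emph{J. Eur. Math. Soc.}, 17, 2015.

\bibitem[Angelopoulos et~al.(2024)]{ABB}
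A.~N. Angelopoulos, R.~F. Barber and S.~Bates. Theoretical foundations of conformal prediction. arXiv:2411.11824, 2024.

\bibitem[Blais et~al.(2021)]{BFH}
E.~Blais, R.~Ferreira Pinto~Jr. and N.~Harms. VC dimension and distribution-free sample-based testing. \emph{STOC}, 2021. arXiv:2012.03923.

\bibitem[Bun et~al.(2026)]{BDF}
M.~Bun, R.~Desai and R.~Ferreira Pinto~Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645, 2026.

\bibitem[Canonne et~al.(2022)]{CJKL}
C.~L. Canonne, A.~Jain, G.~Kamath and J.~Li. The price of tolerance in distribution testing. \emph{COLT}, 2022.

\bibitem[Diaconis and Freedman(1980)]{DF}
P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.}, 8, 1980.

\bibitem[Dughmi and Pour(2026)]{DP}
S.~Dughmi and A.~F. Pour. Relatively smart: a new approach for instance-optimal learning. arXiv:2603.01346, 2026.

\bibitem[Gollakota et~al.(2023)]{GKK}
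A.~Gollakota, A.~R. Klivans and P.~K. Kothari. A moment-matching approach to testable learning and a new characterization of Rademacher complexity. \emph{STOC}, 2023. arXiv:2211.13312.

\bibitem[Hoeffding(1948)]{Hoeffding}
W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19, 1948.

\bibitem[Kechris(1995)]{Kechris}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kellerer(1984)]{Kellerer}
H.~G. Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete}, 67, 1984.

\bibitem[Kraft(1955)]{Kraft}
C.~Kraft. Some conditions for consistency and uniform consistency of statistical procedures. \emph{Univ. California Publ. Statist.}, 2, 1955.

\bibitem[Larsson et~al.(2026)]{LRR}
M.~Larsson, J.~Ruf and A.~Ramdas. A complete characterization of testable hypotheses. arXiv:2601.05217, 2026.

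\bibitem[M\"uller et~al.(2025)]{MLB}
M.~M. M\"uller, Y.~Luo and R.~F. Barber. Are all models wrong? Fundamental limits in distribution-free empirical model falsification. arXiv:2502.06765, 2025.

\bibitem[Polyanskiy et~al.(2017)]{PSW}
Y.~Polyanskiy, A.~T. Suresh and Y.~Wu. Sample complexity of population recovery. \emph{COLT}, 2017.

\bibitem[Valiant and Valiant(2011)]{VV}
G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. \emph{STOC}, 2011.

\bibitem[Vovk(2025)]{Vovk}
V.~Vovk. Exchangeability and randomness for infinite and finite sequences. arXiv:2512.22162, 2025.

\bibitem[Wang(2026)]{Wang}
Q.~Wang. Optimal support size testing. arXiv:2610.18723, 2026.

\bibitem[Wu and Yang(2019)]{WY}
Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 47, 2019.

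\end{thebibliography}

\appendix
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{Proofs for results in Section~\ref{sec:optimal}}

\subsection{Sharpness in Theorem~\ref{thm:exact}}\label{app:sharp}

If $p_1,\dots,p_N\ge0$ have sum at most one, then Maclaurin's inequality gives
\begin{equation}\label{eq:birthday}
\sum_{\text{distinct }j_1,\dots,j_n}p_{j_1}\cdots p_{j_n}\le\pi_{n,N}.
\end{equation}
A \emph{tie test} is a function $\phi:\R^n\to[0,1]$ that depends only on which of its arguments are equal.

\begin{lemma}\label{lem:tie}
Let $\phi$ be a tie test whose mean is at most $a<\alpha$ for i.i.d.\ draws from any distribution on at most $N$ points. Then some valid lower bound for $\Fpwc^{(N)}$ satisfies $\P\{\hL>0\mid\D_n\}=\phi(Y_1,\dots,Y_n)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the smallest nonzero value of $|Y_i-Y_j|$, or $1$ if there is none. Set
\[
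\hL=\frac{(\alpha-a)\Delta^2}{4n}\,\one\{\xi\le\phi(Y_1,\dots,Y_n)\}.
\]
Fix $Q$ and $r>R_Q(\Fpwc^{(N)})$, and choose $f$ with $R_Q(f)<r$. Let $q(y)$ be a point nearest to $y$ in the range of $f$, so that $\E_Q[(Y-q(Y))^2]<r$. Outside an event of probability $\alpha-a$, Markov's inequality gives $\sum_i(Y_i-q(Y_i))^2\le nr/(\alpha-a)$. In that case $\hL>r$ forces $|Y_i-q(Y_i)|<\Delta/2$ for all $i$. The $q(Y_i)$ then have the same ties as the $Y_i$, so $\xi\le\phi(q(Y_1),\dots,q(Y_n))$. This last event has probability at most $a$. Hence $\P_Q\{\hL>r\}\le\alpha$, and we let $r\downarrow R_Q(\Fpwc^{(N)})$.
\end{proof}

By \eqref{eq:birthday}, the lemma applies to $\phi=\min\{1,a/\pi_{n,N}\}\one\{\text{no ties}\}$. If the marginals of $P$ are nonatomic, then almost surely there are no ties and $\hR(\Fpwc^{(N)},\D_N)=0$. The probability in Theorem~\ref{thm:exact} then equals $\min\{1,a/\pi_{n,N}\}$, which tends to $\beta_{n,N}$ as $a\uparrow\alpha$. \qed

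\subsection{Proof of Theorem~\ref{thm:instance}(a) (the linear rate)}

We take $C_0=50600$, and may assume $m\ge50n$. Fix $r>\rho_m(\F,P)$, and let $W$ be a data set that $m$-imitates $P$ and has $\hR(\F,W)\le r$ almost surely. Let $\phi:\Z^n\to[0,1]$ be the symmetrization of $\P\{\hL>(1+t)r\mid\D_n\}$, and put $\psi(Q)=\E_Q[\phi(\D_n)]$. Validity gives
\begin{equation}\label{eq:psi}
\psi(Q)\le\alpha\quad\text{whenever }R_Q(\F)\le(1+t)r.
\end{equation}
Set $b=\lfloor m/50\rfloor\ge n$ and $u=n/b$. Let $U$ be the average of $\phi$ over all $n$-subsets of $Z_1,\dots,Z_b$.

\paragraph{Step 1: decomposing $U$.} Fix any $Q$, and write
\[
g(z)=\E_Q[\phi(z,Z_2,\dots,Z_n)]-\psi(Q),\qquad v=\E_Q[g(Z)^2].
\]
Then $|g|\le1$. In the orthogonal decomposition of $\phi$ \citep{Hoeffding}, let $\zeta_k$ be the variance of a component of order $k$. Thus $\zeta_1=v$ and $\sum_k\binom nk\zeta_k=\Var_Q\phi\le1/4$, so that $nv\le1/4$. We have
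\begin{equation}\label{eq:hoeffding}
U=\psi(Q)+u\sum_{i=1}^bg(Z_i)+U',\qquad
\E_Q[(U')^2]=\sum_{k\ge2}\frac{\binom nk}{\binom bk}\binom nk\zeta_k\le\frac{u^2}4,
\end{equation}
where $U'$ is centered and uncorrelated with the sum. In particular, $\Var_QU\le u\,nv+u^2/4$.

\paragraph{Step 2: distributions with small risk.} Suppose $R_Q(\F)\le r$, and put $\Delta=\alpha-\psi(Q)\ge0$. The distribution $\mathrm dQ'=(1+tg)\,\mathrm dQ$ satisfies $R_{Q'}(\F)\le(1+t)r$. Write
\[
\prod_{i=1}^n(1+tg(Z_i))=1+t\sum_{i=1}^ng(Z_i)+V.
\]
Then $\E_Q[V]=0$ and $\E_Q[V^2]=(1+t^2v)^n-1-nt^2v\le(nt^2v)^2$. By \eqref{eq:psi} and the Cauchy--Schwarz inequality,
\[
\alpha\ge\psi(Q')=\psi(Q)+tnv+\E_Q[\phi V]\ge\psi(Q)+tnv-\tfrac12t^2nv.
\]
Hence $nv\le2\Delta/t$. With $s=u/t\ge u$, Chebyshev's inequality now gives
\begin{equation}\label{eq:nullU}
\P_Q\{U\ge\alpha+500s\}\le\frac{2s\Delta+s^2/4}{(\Delta+500s)^2}\le\frac1{1000}+\frac1{10^6}\le\frac1{500}.
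\end{equation}

\paragraph{Step 3: the distribution $P$.} Take $Q=P$ in \eqref{eq:hoeffding}, and let $S=\sum_{i\le b}g(Z_i)$. If $bv\le1$, then $\P_P\{S\ge-2\}\ge3/4$. If $bv>1$, then $\E[S^4]\le bv+3(bv)^2\le4(bv)^2$, so H\"older's inequality gives
\[
\E|S|\ge\frac{\E[S^2]^{3/2}}{\E[S^4]^{1/2}}\ge\frac{\sqrt{bv}}2.
\]
Since also $\E|S|=2\E[S_+]\le2\sqrt{bv\,\P_P\{S>0\}}$, we get $\P_P\{S>0\}\ge1/16$. In both cases $\P_P\{S\ge-2\}\ge1/16$. As $\P_P\{U'<-4u\}\le1/64$, it follows that
\begin{equation}\label{eq:altU}
\P_P\{U\ge\psi(P)-6u\}\ge3/64.
\end{equation}

\paragraph{Step 4: comparing the two.} Given $m$ observations, compute $U$ on each of $50$ disjoint blocks of size $b$. Consider the event that some block has $U\ge\alpha+500s$. By \eqref{eq:nullU}, its probability under $\E[Q_W^m]$ is at most $1/10$. If $\psi(P)\ge\alpha+506s$, then by \eqref{eq:altU} its probability under $P^m$ is at least $1-(61/64)^{50}>9/10$. This contradicts the choice of $W$. Since $b\ge m/100$, we conclude that
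\[
\P_P\{\hL>(1+t)r\}=\psi(P)\le\alpha+506s\le\alpha+\frac{C_0n}{tm}.
\]
Finally, let $r\downarrow\rho_m(\F,P)$. \qed

\subsection{Proof of Theorem~\ref{thm:instance}(b) (the tuned bound)}

Write $Q^m\phi$ for the integral of $\phi$. For any $A\subseteq\W$, define
\[
c(A)=\inf_\phi\Big\{\sup_{w\in A}Q_w^m\phi+1-P^m\phi\Big\},
\]
where the infimum is over Borel functions $\phi:\Z^m\to[0,1]$, and $\sup\emptyset=0$.

We use Choquet's theorem \citep[Definition~30.1 and Theorem~30.13]{Kechris}. Suppose a finite monotone set function on a Polish space is continuous along increasing sequences, and its value on each compact set is the infimum of its values on open supersets. Then its value on each Borel set is the supremum of its values on compact subsets.

\paragraph{Step 1: checking the hypotheses.} Monotonicity is clear. Let $A_j\uparrow A$, and choose $\phi_j$ within $1/j$ of the infimum for $A_j$. Passing to a subsequence, we may assume that $\sup_{w\in A_j}Q_w^m\phi_j\to a$ and $P^m\phi_j\to a'$. By Koml\'os's theorem, we may also assume that the Ces\`aro means of the $\phi_j$ converge $P^m$-almost surely. Let $\phi$ be the pointwise limit inferior of these means. Then $P^m\phi=a'$, and Fatou's lemma gives $Q_w^m\phi\le a$ for each $w\in A$. Thus $c(A)\le a+1-a'=\lim_jc(A_j)$.

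Next, fix a compact $A$, a Borel $\phi$ and $\eta>0$. By Lusin's theorem, $\phi$ is continuous on a compact set of $P^m$-measure at least $1-\eta$. Let $\phi'$ equal $\phi$ on this set and zero elsewhere. Then $\phi'$ is upper semicontinuous, and so is $w\mapsto Q_w^m\phi'$. The set
\[
O=\Big\{w:Q_w^m\phi'<\sup_{w'\in A}Q_{w'}^m\phi+\eta\Big\}
\]
is therefore open and contains $A$. It satisfies $c(O)\le\sup_{w\in A}Q_w^m\phi+1-P^m\phi+2\eta$, as required.

\paragraph{Step 2: finding a test.} Let $A=\{w:\hR(\F,w)\le r\}$, and let $A'\subseteq A$ be compact and nonempty. Restrict the infimum to continuous $\phi$. The probability measures $\nu$ on $A'$ form a weakly compact convex set, so the minimax theorem gives
\[
c(A')\le\max_\nu\inf_{\phi}\Big\{\int Q_w^m\phi\,\mathrm d\nu(w)+1-P^m\phi\Big\}
=\max_\nu\Big\{1-\dtv\Big(\int Q_w^m\,\mathrm d\nu(w),P^m\Big)\Big\}.
\]
The right-hand side is at most $1/2$, because $r<\rho_m(\F,P)$. By Choquet's theorem, $c(A)\le1/2$. Hence some Borel $\phi$ satisfies $Q_w^m\phi\le P^m\phi-1/3$ for all $w\in A$.

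Now suppose $R_Q(\F)<r$. By the law of large numbers for one model with risk below $r$, we have $\P_Q\{\D_M\in A\}\to1$ as $M\to\infty$. Together with \eqref{eq:resample}, this gives $Q^m\phi\le P^m\phi-1/3$.

\paragraph{Step 3: constructing the bound.} Average $\phi$ over $J=\lfloor n/m\rfloor$ disjoint blocks. Let $\hL=r$ if the average is at least $P^m\phi-1/6$, and $\hL=0$ otherwise. Hoeffding's inequality gives $\P_P\{\hL=0\}\le e^{-J/18}$. It also gives $\P_Q\{\hL=r\}\le e^{-J/18}\le\alpha$ whenever $R_Q(\F)<r$. If $R_Q(\F)\ge r$, the bound cannot err. \qed

\section{Proofs for results in Section~\ref{sec:between}}

\subsection{Proof of Theorem~\ref{thm:nomeasure} (no complexity measure)}

For $M>N$, call $\theta\in\Z^M$ \emph{generic} if its entries are distinct and $\hR(\F,\cdot)$ is positive on every $N+1$ of them. Give a point $z$ the \emph{label} $j$ if $z=\theta_j$, and the label $0$ if it is not an entry of $\theta$.

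\begin{lemma}\label{lem:generic}
Let $\theta$ be generic. Let $\phi$ be a $[0,1]$-valued function of $n$ labels, whose mean is at most $a<\alpha$ whenever the labels are i.i.d.\ and take at most $N$ nonzero values. Then some valid lower bound is positive with conditional probability $\phi$, evaluated at the labels of $\D_n$.
\end{lemma}

\begin{proof}
Let $c_\theta>0$ be the smallest value of $\hR(\F,\cdot)$ on $N+1$ entries of $\theta$. For each $f$, the set $S_f=\{j:\ell(f,\theta_j)<c_\theta\}$ then has at most $N$ elements. Put $\eta=c_\theta(\alpha-a)/n$ and $\hL=\eta\one\{\xi\le\phi\}$.

This bound can err only if $R_Q(f)<\eta$ for some $f$. In that case, the probability that some observation has a nonzero label outside $S_f$ is at most $n\eta/c_\theta=\alpha-a$. After all such labels are replaced by $0$, the mean of $\phi$ is at most $a$. Hence $\P_Q\{\hL>0\}\le\alpha$.
\end{proof}

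By \eqref{eq:birthday}, we may take $\phi=\min\{1,a/\pi_{n,N}\}\one\{\text{the labels are nonzero and distinct}\}$. So for every generic $\theta$, the supremum of the power at $Q_\theta$ over valid bounds is at least $\beta_{n,N}\pi_{n,M}$. This tends to $\beta_{n,N}$ as $M\to\infty$. It remains to find, for each large $M$, a generic $\theta$ for which $\Cx(\F,Q_\theta)$ is large.

Let $\hL_k$ be the bound provided by (L) for $k$ observations. Take any $P_0$, and draw $\theta\sim P_0^M$. By \eqref{eq:resample}, the power of $\hL_k$ at $Q_\theta$ has mean at most $\P_{P_0}\{\hL_k>0\}+k^2/(2M)$. Suppose that
\begin{equation}\label{eq:disguise}
\P_{P_0}\{\hL_k>0\}+\frac{k^2}{2M}+\P\{\theta\text{ is not generic}\}<\beta.
\end{equation}
Then the power is below $\beta$ at some generic $\theta$, and (L) forces $\Cx(\F,Q_\theta)\ge k$.

For the first claim, take $k=N$. Let $q$ be a large prime and $\Z=\mathbb F_q\times\mathbb F_q$. Let $\F$ consist of the polynomials of degree less than $N$, with zero/one loss, and let $P_0$ be uniform on $\Z$. The uniform distribution on the graph of any $f\in\F$ has model class risk zero. For uniformly random $f$, the values of $f$ at $N$ distinct points are independent and uniform. The mixture of the laws of $N$ draws from these graphs is therefore within $N^2/q$ of $P_0^N$ in total variation. Validity gives $\P_{P_0}\{\hL_N>0\}\le\alpha+N^2/q$.

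By a union bound, $N+1$ draws from $P_0$ lie on a common graph with probability at most $q^Nq^{-(N+1)}=1/q$. So $\theta$ fails to be generic with probability at most $\binom M{N+1}/q+M^2/q^2$. Thus \eqref{eq:disguise} holds if we take first $M$ and then $q$ large.

For the second claim, let $\F=\Flin^{(N)}$ and let $P_0$ be standard Gaussian on $\R^{N+1}$. Then $\theta$ is generic almost surely. Put $k=\lfloor cN\rfloor$; if $k=0$, there is nothing more to prove. For small enough $c$, \eqref{eq:linear} gives $\P_{P_0}\{\hL_k>0\}\le(\alpha+\beta)/2$. Hence \eqref{eq:disguise} holds for large $M$. \qed

\subsection{A quadrature formula}

Fix $\kappa>0$. Let $\varphi(x)=x+\arctan(x/\kappa)$, and for $j\in\mathbb Z$ define $x_j\in\R$ by $\varphi(x_j)=j\pi/2$. Set
\[
c_j=\frac{\kappa}{x_j^2+\kappa^2+\kappa},\qquad A(x)=\cos x+\kappa\frac{\sin x}x.
\]
Note that $x_0=0$, $c_0=1/(1+\kappa)$ and $|x_j|\ge(|j|-1)\pi/2$.

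\begin{lemma}\label{lem:quad}
If $y>0$ and $G$ is entire and bounded on the strip $|\im x|\le y$, then
\begin{equation}\label{eq:quad}
\Big|\sum_{j\in\mathbb Z}(-1)^jc_jG(x_j)\Big|\le\frac{2\kappa}{y\sinh2y}\,\sup_{|\im x|\le y}|G(x)|.
\end{equation}
Moreover, $\sum_{j\text{ even}}c_j=\sum_{j\text{ odd}}c_j=1$ and $\sum_{j\text{ odd}}c_j/x_j^2=1/\kappa$.
\end{lemma}

\begin{proof}
For real $x$ we have $(\kappa+ix)e^{ix}=\sqrt{x^2+\kappa^2}\,e^{i\varphi(x)}$. The entire function
\[
E(x)=\frac1{2i}\big\{(\kappa+ix)^2e^{2ix}-(\kappa-ix)^2e^{-2ix}\big\}
\]
thus equals $(x^2+\kappa^2)\sin2\varphi(x)$ on $\R$. If $\im x>0$, then $|\kappa-ix|\ge\max\{|\kappa+ix|,|x|\}$. This and conjugate symmetry give $|E(x)|\ge|x|^2\sinh(2|\im x|)$. So the zeros of $E$ are exactly the $x_j$. Since $E'(x_j)=2(-1)^j(x_j^2+\kappa^2+\kappa)$, the residue of $2\kappa G/E$ at $x_j$ is $(-1)^jc_jG(x_j)$.

Integrate $2\kappa G/E$ around the rectangle with sides $\im x=\pm y$ and $\re x=\pm(\pi/4+k\pi)$. On the vertical sides, $E(x)=-x^2\sin2x+O(|x|)$ and $|\sin2x|\ge1$, so their contribution vanishes as $k\to\infty$. The horizontal sides give \eqref{eq:quad}, because $\int_\R(u^2+y^2)^{-1}\,\mathrm du=\pi/y$.

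If $|G(x)|=O(e^{2|\im x|})$, letting $y\to\infty$ shows that the sums of $c_jG(x_j)$ over even and odd $j$ agree. For even $j\ne0$ we have $A(x_j)=0$, and $c_0A(0)=1$. For odd $j$ we have $\kappa\cos x_j=x_j\sin x_j$, which gives
\[
A(x_j)\cos x_j=1,\qquad A(x_j)\frac{\sin x_j}{x_j}=\frac\kappa{x_j^2}.
\]
The three identities follow by taking $G(x)$ to be $A(x)\cos x$, $A(x)\sin(x)/x$ and $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}(a) (hardness)}

Define $\sigma>0$ by $(1+\sigma)^5=1+\gamma$, and put
\[
\tau=\frac{n^2}N,\qquad\bar n=(1+\sigma)n,\qquad T=(1+\sigma)^2\log\tau,\qquad\kappa=(1+\sigma)^4\eps^*_{n,N}.
\]
Then $\tau,T\to\infty$ and $\kappa\to0$. Also $\eps=(1+\sigma)\kappa$, $\bar nT/\kappa=N/(1+\sigma)$ and $n\kappa\asymp\tau T$. Implied constants depend only on $\gamma$.

\paragraph{Step 1: two measures with nearly equal Poisson mixtures.} Let $\lambda_j=x_j^2/T$. Let $\nu$ be the Gamma distribution with density $\sigma^2\lambda e^{-\sigma\lambda}$, and define
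\[
\mu_0=\sum_{j\text{ odd}}c_je^{-\sigma\lambda_j}\delta_{\lambda_j}+\frac\kappa T\nu,\qquad
\mu_1=\sum_{j\text{ even}}c_je^{-\sigma\lambda_j}\delta_{\lambda_j}+\frac\kappa T\nu.
\]
Using $c_jx_j^2\le\kappa$ and $|x_j|\ge(|j|-1)\pi/2$, we find
\begin{align*}
\sum_jc_j(1-e^{-\sigma\lambda_j})&\le\kappa\sum_{j\ne0}\min\{x_j^{-2},T^{-1}\}=O(\kappa),\\
\sum_jc_j\lambda_je^{-\sigma\lambda_j}&\le\frac\kappa T\sum_je^{-\sigma x_j^2/T}=O(\kappa/\sqrt T).
\end{align*}
Together with Lemma~\ref{lem:quad}, this gives, for $i=0,1$,
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_i([0,\infty))=1+o(1),\qquad\int\lambda\,\mathrm d\mu_i=o(\kappa),\qquad\int\frac{\mathrm d\mu_0}\lambda\le\frac T\kappa+o(1),\\
\mu_0(\{0\})=0,\qquad\mu_1(\{0\})=\frac1{1+\kappa},\qquad\mu_1((0,\infty))\le(1+o(1))\kappa.
\end{gathered}
\end{equation}

Let $d_k=\int e^{-\lambda}\frac{\lambda^k}{k!}\,\mathrm d(\mu_1-\mu_0)$. For complex $z$ with $|z|<1+\sigma$, put $s=1+\sigma-z$. Then
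\[
\sum_{k\ge0}d_kz^k=\sum_j(-1)^jc_je^{-sx_j^2/T},\qquad|s|^2<2(1+\sigma)\re s.
\]
Minimizing over $\re x$ shows that $\re(sx^2)\ge-(\im x)^2|s|^2/\re s$. With $y=T/(2+2\sigma)$, we therefore have $|e^{-sx^2/T}|\le e^y$ on the strip $|\im x|\le y$. By \eqref{eq:quad}, the power series is $O(\kappa e^{-y}/T)$ throughout the disc. Cauchy's estimate now gives
\begin{equation}\label{eq:dk}
|d_k|\le O\Big(\frac\kappa T\,\tau^{-(1+\sigma)/2}\Big)(1+\sigma)^{-k}.
\end{equation}

\paragraph{Step 2: two random distributions.} For $i=0,1$, let $\omega_1,\dots,\omega_{N_i}$ be the points of a Poisson process on $(0,\infty)$ with the finite intensity measure $\bar n\lambda^{-1}\mu_i(\mathrm d\lambda)$. Independently, draw $Z_1,Z_2,\dots$ from $P$. Define
\[
\Lambda_i=\bar n\mu_i(\{0\})P+\sum_{l\le N_i}\omega_l\delta_{Z_l},\qquad Q_i=\Lambda_i/\Lambda_i(\Z),
\]
with $Q_0=\delta_{Z_1}$ if $\Lambda_0=0$. The sum $\sum_l\omega_l$ has mean $\bar n\mu_i((0,\infty))$. Its variance equals $\E\sum_l\omega_l^2=\bar n\int\lambda\,\mathrm d\mu_i=o(n\kappa)$. Since $n\kappa\to\infty$, \eqref{eq:mu} and Chebyshev's inequality give three facts.
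\begin{enumerate}
\item[(i)] For $i=0,1$, we have $\Lambda_i(\Z)/\bar n\to1$ in probability.
\item[(ii)] With probability $1-o(1)$, we have $Q_1\in\B_\eps(P)$.
\item[(iii)] With probability $1-o(1)$, we have $1\le N_0\le N$. Here we use that $N_0$ is Poisson with mean at most $N/(1+\sigma)+o(n)$.
\end{enumerate}

\paragraph{Step 3: the samples are indistinguishable.} Given $\Lambda_i$, take a $\mathrm{Poisson}(\Lambda_i(\Z))$ number of draws from $Q_i$. By the marking theorem for Poisson processes, this sample can also be generated as follows. Independently for each $k\ge1$, take a $\mathrm{Poisson}(b_{i,k})$ number of draws from $P$ and repeat each of them $k$ times, where
\[
b_{i,k}=\frac{\bar n}k\int_{[0,\infty)}e^{-\lambda}\frac{\lambda^{k-1}}{(k-1)!}\,\mathrm d\mu_i.
\]
Then put all the points in a uniformly random order. Only the Poisson means depend on $i$.

The Gamma component gives $b_{i,k}\ge\bar n(\kappa/T)\sigma^2(1+\sigma)^{-k-1}$, and $|b_{1,k}-b_{0,k}|\le\bar n|d_{k-1}|$. The Hellinger affinity of the two sequences of Poisson counts is $\exp\{-\frac12\sum_k(\sqrt{b_{1,k}}-\sqrt{b_{0,k}})^2\}$. By \eqref{eq:dk}, the squared total variation distance between the two samples is therefore at most
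\[
\sum_{k\ge1}\frac{(b_{1,k}-b_{0,k})^2}{\min\{b_{0,k},b_{1,k}\}}=O\Big(\frac{n\kappa}T\,\tau^{-1-\sigma}\Big)=O(\tau^{-\sigma}).
\]
By (i), each sample has at least $n$ points with probability $1-o(1)$. Keeping the first $n$ yields
\begin{equation}\label{eq:close}
\dtv(\E[Q_0^n],\E[Q_1^n])=o(1).
\end{equation}

\paragraph{Step 4: the risk under $Q_0$.} We treat the first claim as the case $r=h=0$. For the second claim, put $h=\sqrt{Br\eps/n}$. On the event in (iii), pad the normalized weights with zeros and permute them uniformly at random. This leaves the law of $Q_0$ unchanged, and gives $Q_0=\sum_{l\le N}p_l\delta_{Z_l}$ with $p$ independent of $\D_N$. By Step~2, $n\|p\|_2^2/\eps\to0$ in probability.

Condition on the unordered weights and on $\D_N$, and suppose that $\hR(\F,\D_N)\le r$. If $r=0$, then $R_{Q_0}(\F)\le N\hR(\F,\D_N)=0$. If $r>0$, choose $f$ whose losses $\ell_l=\ell(f,Z_l)$ have average $\bar\ell\le r+\min\{r,h/2\}$. Over the random permutation, $R_{Q_0}(f)$ has mean $\bar\ell$ and variance
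\[
\frac1{N-1}\sum_l\Big(p_l-\frac1N\Big)^2\sum_l(\ell_l-\bar\ell)^2\le\frac N{N-1}\|p\|_2^2\,B\bar\ell\le4Br\|p\|_2^2.
\]
So it exceeds $r+h$ with conditional probability at most $\min\{1,16n\|p\|_2^2/\eps\}$. In both cases,
\[
\P\{R_{Q_0}(\F)>r+h\}\le\P_P\{\hR(\F,\D_N)>r\}+o(1).
\]

Validity at $Q_0$, followed by \eqref{eq:close}, now gives
\[
\E\big[\P_{Q_1}\{\hL>r+h\}\big]\le\alpha+\P_P\{\hR(\F,\D_N)>r\}+o(1).
\]
Both claims follow from (ii). Every error term depends only on $n$, $N$ and $\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:local}(b) (sharpness)}

Keep $\tau=n^2/N$. Now define $\sigma>0$ by $(1-\sigma)^5=1-\gamma$, and put
\[
\bar n=(1-\sigma)n,\qquad T=(1-\sigma)^2\log\tau,\qquad\kappa=\bar nT/N.
\]
Then $\eps=(1-\sigma)^2\kappa$, $\kappa\to0$ and $n\kappa\asymp\tau\log\tau$. Define
\[
u(\lambda)=e^{-\sigma\lambda}\frac{A(\sqrt{T\lambda})^2}{(1+\kappa)^2},\qquad
e^\lambda u(\lambda)=\sum_{k\ge0}h_k\frac{\lambda^k}{k!}.
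\]
For real $x$ we have $|A(x)|\le1+\kappa$, and $A(x)^2\le1+\kappa^2/x^2$ by the Cauchy--Schwarz inequality. So for $\lambda\ge0$,
\begin{equation}\label{eq:u}
0\le u(\lambda)\le e^{-\sigma\lambda},\qquad\lambda u(\lambda)\le\frac{\lambda+\kappa^2/T}{(1+\kappa)^2}.
\end{equation}

\paragraph{Step 1: bounding the coefficients.} The function $A/(1+\kappa)$ is the characteristic function of a symmetric distribution on $[-1,1]$. Its square is therefore a mixture of the functions $\cos(2\zeta x)$ with $\zeta\in[0,1]$. It follows that $e^\lambda u(\lambda)$ is a mixture of the functions
\[
e^w\cos(2a\sqrt w)=\sum_{k\ge0}\frac{(-1)^kH_{2k}(a)}{(2k)!}w^k,\qquad w=(1-\sigma)\lambda,\quad a^2\le(1-\sigma)\log\tau,
\]
where the $H_k$ are the Hermite polynomials. Cram\'er's inequality states that $|H_k(a)|\le2e^{a^2/2}\sqrt{2^kk!}$ for real $a$ \citep[22.14.17]{AS}. Combining it with $\binom{2k}k\ge4^k/(2k+1)$ gives
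\[
|h_k|\le2\sqrt{2k+1}\,(1-\sigma)^k\,\tau^{(1-\sigma)/2}.
\]

Let $g(0)=0$ and $g(k)=k(1-h_{k-1})$ for $k\ge1$. Then $g(1)=0$ and $\sup_k|g(k)-k|=O(\tau^{(1-\sigma)/2})$. If $V\sim\mathrm{Poisson}(\lambda)$, it follows that
\[
\E[g(V)]=\lambda(1-u(\lambda)),\qquad\Var g(V)=O(\tau^{1-\sigma})\min\{\lambda,\lambda^2\}.
\]
For the variance when $\lambda\le1$, use $g(V)^2=O(\tau^{1-\sigma})V(V-1)$. When $\lambda>1$, write $g(V)=V+(g(V)-V)$. By the first part of \eqref{eq:u}, we conclude that $\Var g(V)=O(\tau^{1-\sigma})\E[g(V)]$.

\paragraph{Step 2: the tie test.} Take $J\sim\mathrm{Poisson}(\bar n)$ independent draws from a distribution on $\R$. Let $S$ be the sum of $g$ over the multiplicities of the distinct values drawn. If the atoms of the distribution have masses $p_l$, their multiplicities are independent and Poisson with means $\lambda_l=\bar np_l$. The nonatomic part contributes nothing, since $g(1)=0$. Therefore
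\[
\E[S]=\sum_l\lambda_l(1-u(\lambda_l)),\qquad\Var S=O(\tau^{1-\sigma})\E[S].
\]
If the distribution is supported on at most $N$ points, then \eqref{eq:u} gives
\[
\E[S]\ge\bar n-\frac{\bar n+N\kappa^2/T}{(1+\kappa)^2}=\frac{\bar n\kappa}{1+\kappa}.
\]
If instead its atoms have total mass at most $\eps$, then $\E[S]\le\bar n\eps=(1-\sigma)^2\bar n\kappa$. By Chebyshev's inequality, the event $\{S\le(1-\sigma)\bar n\kappa\}$ has probability $O(\tau^{-\sigma})$ in the first case, and $1-O(\tau^{-\sigma})$ in the second.

Given $Y_1,\dots,Y_n$, let $\phi$ be the probability over $J$ that $J\le n$ and this event holds for $Y_1,\dots,Y_J$. This is a tie test. For large $n$, Lemma~\ref{lem:tie} applies to it with $a=\alpha/2$. Under any $P'\in\B_\eps(P)$, the atoms of the response distribution have total mass at most $\eps$. Since $\P\{J>n\}=o(1)$, the power of the resulting bound at $P'$ is $1-o(1)$. \qed

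\subsection{Proof of Corollary~\ref{cor:every}}

A bound may ignore some of its data, so we may assume $n\ge N^{2/3}$. Theorem~\ref{thm:local}(a) then gives $\eps=o(1)$ and a distribution $H$ such that the power at $(1-\eps)P+\eps H$ is at most $\alpha+o(1)$.

The distribution $P$ is nonatomic. Indeed, an atom could be interpolated because $N(\F,P)\ge1$, and repeating it would give $N_+(\F,P)=\infty$. Let $M=N^3$ and $\theta\sim P^M$. Almost surely, $\theta$ is generic and contains no atom of $H$. As in \eqref{eq:resample}, the mean of $((1-\eps)Q_\theta+\eps H)^n$ is within $n^2/(2M)=o(1)$ of $((1-\eps)P+\eps H)^n$ in total variation. So for some such $\theta$, the power at $P'=(1-\eps)Q_\theta+\eps H$ is at most $\alpha+o(1)$.

Now take $k=\lceil C\sqrt N\rceil$ observations. Let $\phi$ indicate that at least $k/2$ of their labels are nonzero and that the nonzero labels are distinct. Suppose the labels are i.i.d.\ and take at most $N$ nonzero values. Conditioning on which of them are nonzero and using \eqref{eq:birthday} gives $\E[\phi]\le\pi_{\lceil k/2\rceil,N}\le\alpha/2$, for a suitable $C=C(\alpha)$. Under $P'$, the number of nonzero labels is $\mathrm{Binomial}(k,1-\eps)$, and they are uniform on $[M]$. Hence $\E_{P'}[\phi]=1-o(1)$, and Lemma~\ref{lem:generic} provides the tuned bound. \qed

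\end{document}
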